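\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The Lax Pair of the $E_6^{(1)}$ $q$-Painlev\'e System\\ by an Exchange of Two Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the compatibility condition of the Lax pair of Witte and Ormerod is the $E_6^{(1)}$ $q$-Painlev\'e system. The cubic spectral matrix splits into a linear and a quadratic factor, and a time step exchanges the two. Each evolution equation then says that the determinant of a triangular matrix is the product of its diagonal entries, and necessity and sufficiency follow from the same argument. We also prove directly that the deformed big $q$-Jacobi polynomials solve the linear problems, and we recover the Lax pairs of Sakai and Yamada.
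\end{abstract}

\noindent\emph{Key words:} $q$-Painlev\'e equations; Lax pairs; matrix polynomials; semi-classical weights

\noindent\emph{Mathematics Subject Classification:} 39A13; 34M55; 34M56; 42C05

\section{Background and motivation}

Among the discrete Painlev\'e equations classified by Sakai~\cite{Sa01} is a $q$-difference system with symmetry $E_6^{(1)}$. With a hat denoting the shift $t\mapsto qt$ and a check its inverse, the system is
\begin{gather}
(\check fg-1)(fg-1)=t^2\,\frac{(b_1g-1)(b_2g-1)(b_3g-1)(b_4g-1)}{(g-b_6t)(g-b_6^{-1}t)},\label{E1}\\
(f\hat g-1)(fg-1)=qt^2\,\frac{(f-b_1)(f-b_2)(f-b_3)(f-b_4)}{(f-qb_5t)(f-b_5^{-1}t)},\label{E2}
\end{gather}
where $b_1b_2b_3b_4=1$. Witte and Ormerod~\cite{WO} built a $2\times2$ Lax pair from the orthogonal polynomial system (OPS) of a deformed big $q$-Jacobi weight. They showed that its compatibility condition is \eqref{E1}, \eqref{E2}, and they matched it with the earlier pairs of Sakai~\cite{Sa06} and Yamada~\cite{Ya}. Their proof rests on the general theory of~\cite{Wi} and on a long elimination. We prove all of these results using only elementary algebra of $2\times2$ matrices.

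Our approach is to write the spectral matrix as $A=NL$, with $N$ linear and $L$ quadratic in the spectral variable $x$. The matrix at the next time is then $qL(x)N(x/q)$. It turns out that $A$ is triangular at $x=g$ and that $L$ is triangular at $x=1/f$. Taking the determinant at the first point gives \eqref{E1}, and taking it at the second gives \eqref{E2}.

Other derivations are known. Knizel~\cite{Kn} obtains the system from $q$-connections with the same singularity structure, by solving for the coefficients of the gauge matrix. The shortest earlier proof that we know is that of Nagao and Yamada~\cite[Section~2]{NY1}; see also \cite{NTY,Ik,KNY,NY2}. They work with two scalar contiguity relations for the $q$-Garnier system, and obtain necessity by evaluating these at the zeros of their coefficients and by expanding solutions at $0$ and $\infty$. For sufficiency they form two second-order equations, characterise each by its exponents and apparent singularities, and compare the two. A specialisation then gives the $E_6^{(1)}$ case, and a further gauge argument links the scalar and matrix forms. The proof below needs no second-order equations, local solutions or apparent singularities. The exchanged product is a polynomial matrix of the right kind by construction, so in both directions it only remains to read off its coordinates.

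We have borrowed several ideas. Coordinates taken at the zero of an off-diagonal entry, and the linear deformation matrix, come from Jimbo and Sakai~\cite{JS}. Isomonodromic maps were described as exchanges of factors by Borodin~\cite{Bo}, Dzhamay~\cite{Dz}, and Ormerod and Rains~\cite{OR}. Our evaluation at $x=1/f$ is a matrix version of the evaluation in \cite{NTY,Ik,NY1}, with $L_{12}$ in the role of the polynomial $G$ of \cite{NY1,NY2}. For the OPS we use the matrix of Fokas, Its and Kitaev~\cite{FIK} and the usual argument for semi-classical weights. Our contribution is the explicit splitting of Lemma~\ref{split} and the proof that it makes possible.

Section~\ref{sec:fact} proves the main theorem, for general $b_5$. Section~\ref{sec:ops} treats the OPS, for which $b_5=q^nb_1b_4b_6$. Section~\ref{sec:rec} passes to the pairs of Sakai and Yamada. No result of the papers cited is used in the proofs.

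\section{Factorisation of the spectral matrix}\label{sec:fact}

Let $q,t,b_1,\dots,b_6$ be non-zero complex numbers with
\begin{equation}\label{hyp}
b_1b_2b_3b_4=1,\qquad q\neq1,\qquad b_5^2\neq1,\qquad b_6^2\neq q^{\pm1}.
\end{equation}
The inequalities are among the genericity assumptions of~\cite{WO}. Put $s=b_6+b_6^{-1}$ and
\[
P(x)=\prod_{j=1}^4(1-b_jx),\qquad Q(x)=(x-b_6t)(x-b_6^{-1}t)=x^2-stx+t^2,\qquad K=\diag(b_5,b_5^{-1}).
\]
Then $\hat Q(x)=q^2Q(x/q)$, and by \eqref{hyp} the polynomials $Q$ and $\hat Q$ have no common zero.

\begin{definition}
A \emph{spectral matrix} at time $t$ and a \emph{deformation matrix} are $2\times2$ matrix polynomials of the respective forms
\begin{alignat*}{2}
A(x)&=tI+A_1x+A_2x^2-Kx^3,&\qquad&\det A=PQ,\\
B(x)&=D(xI+B_0),&&\det(xI+B_0)=\hat Q,
\end{alignat*}
where $D$ is diagonal, invertible and independent of $x$. The \emph{Lax pair} is
\begin{equation}\label{lax}
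Y(qx)=A(x)Y(x),\qquad \hat Y(x)=\frac{x}{\hat Q(x)}B(x)Y(x),
\end{equation}
and its compatibility condition is
\begin{equation}\label{comp}
\hat Q(x)B(qx)A(x)=qQ(x)\hat A(x)B(x).
\end{equation}
\end{definition}

This is the pair of \cite[Sections~3 and~4.1]{WO}, with the spectral matrix divided by $b_6$.

The entry $A_{12}$ vanishes at $0$ and has degree at most two. We call $A$ \emph{regular} if $A_{12}=ux(x-g)$ with $ugQ(g)\neq0$. The \emph{coordinates} of a regular matrix are $u$, $g$ and the numbers $f_-$, $f$ defined by
\begin{equation}\label{coord}
A_{11}(g)=\frac{Q(g)(1-f_-g)}{t},\qquad A_{22}(g)=\frac{Q(g)(1-fg)}{t}.
\end{equation}
Since $A(g)$ is triangular with determinant $P(g)Q(g)$, we have
\begin{equation}\label{rel}
(1-f_-g)(1-fg)=t^2P(g)/Q(g).
\end{equation}
This will be \eqref{E1} once we know that $f_-=\check f$. We abbreviate
\[
\xi=f/t-b_5^{-1},\qquad \eta=f/t-qb_5 .
\]

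\begin{lemma}\label{param}
Assume that $ugQ(g)\neq0$ and that \eqref{rel} holds. Then exactly one spectral matrix has the coordinates $u$, $g$, $f_-$, $f$.
\end{lemma}

\begin{proof}
Each diagonal entry is a cubic with prescribed leading coefficient and prescribed values at $0$ and $g$. Hence, for some constants $\alpha$ and $\delta$,
\begin{equation}\label{diag}
\begin{aligned}
A_{11}&=t^{-1}Q(x)(1-f_-x)+x(x-g)\big[(f_-/t-b_5)x+\alpha\big],\\
A_{22}&=t^{-1}Q(x)(1-fx)+x(x-g)(\xi x+\delta).
\end{aligned}
\end{equation}
The determinant forces $A_{21}=E/A_{12}$, where $E=A_{11}A_{22}-PQ$. This must be a polynomial of degree at most two that vanishes at $0$. Equivalently, $E(g)=0$ and $E$ has no terms in $1$, $x$, $x^5$, $x^6$. Now $E(g)=0$ is \eqref{rel}, and the terms in $1$ and $x^6$ cancel automatically. The terms in $x$ and $x^5$ give
\begin{align*}
g(\alpha+\delta)&=t\Big(\sum_j b_j-f_--f\Big)-s,\\
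b_5^{-1}\alpha+b_5\delta&=\sum_j b_j^{-1}+st-2g-b_5^{-1}\Big(\frac{1-f_-g}{t}+sf_-\Big)-b_5\Big(\frac{1-fg}{t}+sf\Big).
\end{align*}
This linear system for $\alpha$, $\delta$ has determinant $g(b_5-b_5^{-1})\neq0$.
\end{proof}

A \emph{splitting} of $A$ is a factorisation $A=NL$ in which $N=xI+N_0$, $\det N=Q$ and $L$ is a polynomial matrix. In any splitting
\begin{equation}\label{Lform}
L=-Kx^2+O(x),\qquad \det L=P,\qquad L(0)=tN_0^{-1}=t^{-1}\adj N_0,
\end{equation}
where $\adj$ denotes the adjugate.

\begin{lemma}\label{split}
A regular spectral matrix has a splitting if and only if $\xi\neq0$. In that case, with $m=u/\xi$ and $\nu=\delta/\xi$,
\begin{equation}\label{N}
N=\begin{pmatrix}x-st-\nu&m\\-Q(-\nu)/m&x+\nu\end{pmatrix},\qquad L_{12}=-\frac mt\,(1-fx).
\end{equation}
\end{lemma}

\begin{proof}
Take a splitting and write $m=N_{12}$. The $(1,2)$ entry of $(\adj N)A=QL$ is
\begin{equation}\label{key}
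N_{22}A_{12}-mA_{22}=QL_{12}.
\end{equation}
By \eqref{Lform}, $L_{12}$ has degree at most one. By \eqref{key} and \eqref{coord}, it agrees with $-m(1-fx)/t$ at $x=0$ and at $x=g$, and hence everywhere. Inserting \eqref{diag} now reduces \eqref{key} to $uN_{22}=m(\xi x+\delta)$. Thus $m\xi=u\neq0$ and $N_{22}=x+\nu$. The condition $\det N=Q$ supplies the first column of $N$.

Conversely, let $\xi\neq0$ and define $N$ by \eqref{N}. By \eqref{diag}, the $(1,2)$ entry of $(\adj N)A$ is divisible by $Q$. Over the ring $\mathbb C[x]/(Q)$, both $\adj N$ and $A$ have determinant zero and an invertible $(1,2)$ entry. So over this ring the second row of $\adj N$ is a multiple of the first, and the first column of $A$ is a multiple of the second. Therefore $Q$ divides every entry of $(\adj N)A$, and $L=N^{-1}A$ is a polynomial.
\end{proof}

We now exchange the factors. Put
\[
N'(x)=qN(x/q)=xI+qN_0,\qquad A'=LN'.
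\]

\begin{lemma}\label{swap}
Let $A=NL$ be a splitting of a regular spectral matrix. Then $A'$ is a spectral matrix at time $qt$, and the coefficient of $x^2$ in $A'_{12}$ is $m\eta$. Assume that $\eta\neq0$ and write $A'_{12}=m\eta\,x(x-g')$. Then \eqref{E2} holds with $g'$ in place of $\hat g$, and
\begin{equation}\label{back}
A'_{11}(g')=\frac{\hat Q(g')(1-fg')}{qt}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Lform}, $A'$ has constant term $qtI$, leading term $-Kx^3$ and determinant $P\hat Q$. The $(1,2)$ entries of the two products are
\[
A_{12}=mL_{22}+N_{11}L_{12},\qquad A'_{12}=qmL_{11}+N'_{22}L_{12},
\]
and the second has $x^2$-coefficient $-qmb_5+mf/t=m\eta$.

If $f\neq0$, then $L_{12}$ vanishes at $x=1/f$. At that point
\[
A_{12}A'_{12}=qm^2L_{11}L_{22}=qm^2P.
\]
As $A_{12}=m\xi\,x(x-g)$, this says $\xi\eta(1-fg)(1-fg')=qf^4P(1/f)$, which is \eqref{E2}. If $f=0$, both sides of \eqref{E2} equal $1$.

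Finally, the $(1,2)$ entry of $A'\adj N'=\hat QL$ is
\begin{equation}\label{key2}
A'_{12}N'_{11}-qmA'_{11}=\hat QL_{12}.
\end{equation}
At $x=g'$ this is \eqref{back}.
\end{proof}

\begin{theorem}\label{main}
Let $A$ and $\hat A$ be regular spectral matrices at the times $t$ and $qt$.
\begin{enumerate}
\item[\rm(i)] Assume that \eqref{comp} holds for a deformation matrix $B$. Then $\xi\eta\neq0$, $\hat f_-=f$, equation \eqref{E2} holds, and
\begin{equation}\label{B}
B=D\begin{pmatrix}x+q\nu&-qm\\qQ(-\nu)/m&x-qst-q\nu\end{pmatrix},\qquad
\frac{D_{11}}{D_{22}}=\frac{\hat u\,\xi}{u\,\eta}.
\end{equation}
\item[\rm(ii)] Assume that $\hat f_-=f$ and that \eqref{E2} holds, with $f\notin\{0,b_1,\dots,b_4,b_5^{-1}t,qb_5t\}$. Then \eqref{comp} holds for every $B$ of the form \eqref{B}.
\end{enumerate}
Consequently, on a lattice of times $t_0q^{\mathbb Z}$, every compatible family of regular spectral matrices yields a solution of \eqref{E1}, \eqref{E2}. Conversely, every solution with $gQ(g)\neq0$ that avoids the values of $f$ listed in {\rm(ii)} arises in this way.
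\end{theorem}

\begin{proof}
Every deformation matrix can be written as $B=D\adj N'$, where $N'=qN(x/q)$, $N=xI+N_0$ and $\det N=Q$. Then $B(x)=\hat QD(N')^{-1}$ and $B(qx)=qQDN^{-1}$, so \eqref{comp} reads
\[
N^{-1}A=D^{-1}\hat AD\,(N')^{-1}.
\]
The left side can have poles only at zeros of $Q$, and the right side only at zeros of $\hat Q$. If the two sides are equal, they are therefore a polynomial $L$. Hence \eqref{comp} is equivalent to the statement
\begin{equation}\label{exch}
A=NL\ \text{ is a splitting}\qquad\text{and}\qquad D^{-1}\hat AD=LN'.
\end{equation}
The matrix $D^{-1}\hat AD$ has the coordinates of $\hat A$, except that $\hat u$ becomes $\hat uD_{22}/D_{11}$. Part (i) can now be read off from Lemmas~\ref{split} and~\ref{swap}.

For (ii), take the splitting of Lemma~\ref{split}. The assumption on $f$ gives $f(fg-1)(f\hat g-1)\neq0$. So \eqref{E2} determines $\hat g$, and Lemma~\ref{swap} gives $g'=\hat g$. Thus $A'$ and $D^{-1}\hat AD$ are regular with the same coordinate $g$. They have the same $u$ by the choice of $D$, the same $f_-$ by \eqref{back}, and then the same $f$ by \eqref{rel} at time $qt$. By Lemma~\ref{param} they are equal, which is \eqref{exch}.

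For a compatible family, (i) gives $f_-=\check f$, so \eqref{rel} is \eqref{E1}. For the converse, apply Lemma~\ref{param} at each time with $f_-=\check f$ and any $u\neq0$, and then apply (ii).
\end{proof}

\begin{remark}
The values $f=0$ and $f=b_j$ cannot be allowed in (ii). At these values the evolution equations do not determine $(\hat f,\hat g)$, whereas \eqref{exch} does. On the other hand, the derivation of \eqref{E2} in \cite{WO} assumes that an additional factor does not vanish, and part (i) needs no such assumption.
\end{remark}

\section{The deformed big $q$-Jacobi OPS}\label{sec:ops}

Let $0<|q|<1$ and $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$. The weight of \cite{WO} is
\[
w(x)=\frac{(b_2x;q)_\infty(b_3x;q)_\infty(b_6^{-1}x/t;q)_\infty}{(b_1x;q)_\infty(b_4x;q)_\infty(b_6x/t;q)_\infty}.
\]
It satisfies $\sigma_-(x)w(qx)=\sigma_+(x)w(x)$ and $\rho_-\hat w=\rho_+w$, where
\begin{alignat*}{2}
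\sigma_+&=(1-b_1x)(1-b_4x)(t-b_6x),&\qquad\rho_+&=b_6^{-1}x-qt,\\
\sigma_-&=(1-b_2x)(1-b_3x)(t-b_6^{-1}x),&\rho_-&=b_6x-qt.
\end{alignat*}
These polynomials obey
\begin{equation}\label{data}
\sigma_\pm(0)=t,\qquad\sigma_+\sigma_-=PQ,\qquad\rho_+\rho_-=\hat Q,\qquad
\frac{\hat\sigma_\pm(x)\rho_\pm(x)}{\sigma_\pm(x)\rho_\pm(qx)}=\frac{\hat Q(x)}{qQ(x)}.
\end{equation}

Let $(z_1,z_2,z_3)=(b_2^{-1},b_3^{-1},b_6t)$, fix constants with $c_1+c_2+c_3=0$, and set
\[
\int h(y)\,d_qy=(1-q)\sum_{i=1}^3c_i\sum_{y\in z_iq^{\mathbb Z}}y\,h(y).
\]
We assume that the lattices with $c_i\neq0$ avoid $b_1^{-1}$, $b_4^{-1}$ and $b_6^{-1}t$. The lattices are unchanged by $t\mapsto qt$. Since $w(z_iq^{-k})=0$ for $k\geq0$, the sums below are one-sided and converge absolutely. The Thomae--Jackson integral between two zeros of $w$ is a special case. Define the Stieltjes function, for large $x$, by $F(x)=\int w(y)(x-y)^{-1}d_qy$.

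\begin{lemma}\label{stieltjes}
The functions $V=\sigma_-(x)F(qx)-\sigma_+(x)F(x)$ and $T=\rho_-\hat F-\rho_+F$ are polynomials in $x$, and $V(0)=0$.
\end{lemma}

\begin{proof}
Substituting $y\mapsto qy$ in the sum for $F(qx)$, we get
\[
V=\int\frac{\sigma_-(x)w(qy)-\sigma_+(x)w(y)}{x-y}\,d_qy,\qquad
T=\int\frac{\rho_-(x)\hat w(y)-\rho_+(x)w(y)}{x-y}\,d_qy .
\]
Both numerators are polynomials in $x$ that vanish at $x=y$, so both integrands are polynomials in $x$. At $x=0$ the first integrand is $t\,(w(y)-w(qy))/y$. The sum over each lattice telescopes, and $V(0)=-(1-q)t\,w(0)\sum_ic_i=0$.
\end{proof}

Only this lemma will be used about the support. What follows therefore applies equally to any other support for which its conclusion holds.

Assume that at each time considered the monic orthogonal polynomials $\pi_0,\dots,\pi_n$ exist, with norms $h_k=\int\pi_k^2w\,d_qy=\gamma_k^{-2}\neq0$. Put $\epsilon_k(x)=\int\pi_k(y)w(y)(x-y)^{-1}d_qy$. Then $\epsilon_k-\pi_kF$ is a polynomial, and orthogonality gives $\epsilon_k=h_kx^{-k-1}+O(x^{-k-2})$. Consequently
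\begin{equation}\label{Phi}
\Phi:=\begin{pmatrix}\pi_n&\epsilon_n\\\pi_{n-1}/h_{n-1}&\epsilon_{n-1}/h_{n-1}\end{pmatrix}
=\Pi\begin{pmatrix}1&F\\0&1\end{pmatrix}
=\Big(I+\frac{\Phi_1}{x}+\cdots\Big)\begin{pmatrix}x^n&0\\0&x^{-n}\end{pmatrix},
\end{equation}
where $\Pi$ is a polynomial matrix and $(\Phi_1)_{12}=h_n$. For $n=0$ the second row of $\Phi$ is taken to be $(0,1)$. The polynomial $\det\Pi=\det\Phi$ tends to $1$ at infinity, so it equals $1$.

\begin{proposition}\label{ops}
Let $b_5=q^nb_1b_4b_6$. Then
\[
A=\Phi(qx)\diag(\sigma_+,\sigma_-)\Phi(x)^{-1},\qquad B=\hat\Phi(x)\diag(\rho_+,\rho_-)\Phi(x)^{-1}
\]
are a spectral and a deformation matrix, and they satisfy \eqref{comp}. Assume further that $qb_5^2\neq1$ and that $gQ(g)\neq0$ at each time. Then the coordinates $f$, $g$ of $A$ solve \eqref{E1}, \eqref{E2}, and
\begin{equation}\label{gamma}
\Big(\frac{\hat\gamma_n}{b_6\gamma_n}\Big)^2=\frac{f-b_5^{-1}t}{f-qb_5t}.
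\end{equation}
\end{proposition}

\begin{proof}
The middle form in \eqref{Phi} gives
\[
A=\Pi(qx)\begin{pmatrix}\sigma_+&V\\0&\sigma_-\end{pmatrix}\Pi(x)^{-1},\qquad
B=\hat\Pi(x)\begin{pmatrix}\rho_+&T\\0&\rho_-\end{pmatrix}\Pi(x)^{-1}.
\]
By Lemma~\ref{stieltjes} and \eqref{data}, these are polynomials with $A(0)=tI$, $\det A=PQ$ and $\det B=\hat Q$. The last identity in \eqref{data} gives \eqref{comp} directly from the definitions of $A$ and $B$. The last form in \eqref{Phi} gives
\[
A=-Kx^3+O(x^2),\qquad B=\diag(b_6^{-1},b_6)\,x+O(1),\qquad u=\big(b_5-q^{-1}b_5^{-1}\big)h_n .
\]
Under the further assumptions $A$ is regular, and Theorem~\ref{main} applies. The second equation in \eqref{B}, with $D_{11}/D_{22}=b_6^{-2}$, is \eqref{gamma}.
\end{proof}

\begin{remark}
The matrix $Y_n=\Phi\diag(1,1/w)$ satisfies $\sigma_+Y_n(qx)=AY_n$ and $\rho_+\hat Y_n=BY_n$, which is \eqref{lax} up to a scalar gauge. Witte and Ormerod use orthonormal polynomials, that is, the matrix $GY_n$ with $G=\diag(\gamma_n,\gamma_{n-1}^{-1})$. Their matrices $A_n^*$ and $B_n^*$ are $b_6GAG^{-1}$ and $\hat GBG^{-1}$, so \eqref{diag} and \eqref{B} give these in closed form.
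\end{remark}

\section{Comparison with the Lax pairs of Sakai and Yamada}\label{sec:rec}

We start from a compatible family of regular spectral matrices. A diagonal gauge depending only on $t$ allows us to take $D=I$.

\subsection{The pair of Sakai}

Write $p$, $z$ and $\tau$ for the base, the spectral variable and the time. Sakai's pair \cite{Sa06,Mu}, in the form used in \cite[Section~4.1]{WO}, consists of a cubic matrix $\mathcal A(z)$ and a matrix
\[
\mathcal B(z)=\frac{z(zI+\mathcal B_0)}{(z-pa_5\tau)(z-pa_6\tau)},\qquad\text{with}\quad\mathcal B(pz)\mathcal A(z)=\hat{\mathcal A}(z)\mathcal B(z).
\]
Here $\mathcal A$ has leading coefficient $\kappa\diag(1,p)$, and $\mathcal A(0)$ has eigenvalues $\theta_1\tau$, $\theta_2\tau$. The entry $\mathcal A_{12}$ is linear, with zero $\lambda$, and
\[
\det\mathcal A=p\kappa^2(z-a_1)\cdots(z-a_4)(z-a_5\tau)(z-a_6\tau).
\]

\begin{proposition}
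Put $(p,z,\tau)=(q^{-1},x^{-1},t^{-1})$. Then \eqref{lax} is gauge equivalent to Sakai's pair with
\[
\kappa=1,\quad(a_1,\dots,a_6)=(b_1,\dots,b_4,b_6,b_6^{-1}),\quad\theta_1=-b_5,\quad\theta_2=-p/b_5,\quad\lambda=1/g .
\]
\end{proposition}

\begin{proof}
After a scalar gauge, the coefficient matrices of \eqref{lax} become
\[
\mathsf A=\tau z^3A(1/z)=z^3I+\dots-\tau K,\qquad
\mathsf B=\frac{z(I+zB_0)}{(z-pa_5\tau)(z-pa_6\tau)},
\]
with $\mathsf A_{12}=\tau uz(1-gz)$. Let $C=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$, where $c(t)$ is chosen so that $\hat CB_0C^{-1}$ is upper triangular. Since $B_0$ is invertible, this condition is a M\"obius recurrence for $c$, and a generic initial value keeps $c$ finite.

Apply the gauge $\diag(1,z)C$. In terms of $M=C\mathsf AC^{-1}$, the new spectral matrix is
\[
\begin{pmatrix}M_{11}&M_{12}/z\\pzM_{21}&pM_{22}\end{pmatrix}.
\]
It is a cubic polynomial with the required determinant, eigenvalues at $0$ and $(1,2)$ entry. Its leading coefficient is lower triangular with diagonal $(1,p)$. By the choice of $c$, the factor $I+zB_0$ becomes a linear polynomial with an invertible leading coefficient.

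As $p\neq1$, a further lower triangular gauge, independent of $z$, makes the leading coefficient of the spectral matrix $\diag(1,p)$. Compatibility at $z=\infty$ shows that the value of the deformation matrix there commutes with $\diag(1,p)$, and so is diagonal. A diagonal gauge depending only on $t$ makes this value $I$.
\end{proof}

\subsection{The pair of Yamada}

Assume that $f(fg-1)\neq0$. In Yamada's pair \cite[equation~(37)]{Ya}, replace $(t,z,f,g)$ by $(1/t,q/x,1/g,1/f)$ and his parameters $(b_5,b_6,b_7,b_8)$ by $(b_6^{-1},b_6,qb_5,b_5^{-1})$, as in \cite[Section~4.2]{WO}. The pair becomes
\begin{gather}
t^2U(x)-(1-fx)U(qx)=\frac{x-g}{qgx}\,\hat U(qx),\label{Y1}\\
\frac{P(x)}{t^2x(x-g)}\Big[U(qx)-\frac{t^2U(x)}{1-fx}\Big]
+\frac{\hat Q(x)}{x(x-qg)}\Big[U(x/q)-\frac{q-fx}{qt^2}U(x)\Big]+H(x)U(x)=0,\label{Y2}
\end{gather}
where
\[
H=\frac xf\left[\frac{\prod_j(f-b_j)}{(1-fg)(1-fx)}-\frac{\xi\eta}{q}\right]=\frac{\xi\eta\,x(x-\hat g)}{q(1-fx)}.
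\]
The second expression for $H$ follows from \eqref{E2}.

\begin{proposition}
Let $y$ be the first component of a vector solution of \eqref{lax}. Let $\phi$ be a non-zero solution of the consistent equations $\phi(qx)=P(x)\phi(x)/t$ and $\hat\phi(x)=\phi(x)/(gt\xi x)$. Then $U=y/\phi$ solves \eqref{Y1} and \eqref{Y2}.
\end{proposition}

\begin{proof}
By \eqref{exch}, the Lax pair implies
\[
Y(qx)=AY,\quad\hat Y(qx)=xLY\qquad\text{and}\qquad\hat Y(qx)=A'\hat Y,\quad xY=N'\hat Y .
\]
In each of these two pairs, take first rows and eliminate the second component. For the first pair use $A_{12}L_{11}-A_{11}L_{12}=mP$, which is the $(1,2)$ entry of $A\adj L=PN$. For the second use \eqref{key2}. After division by $m$ we obtain
\begin{align}
\xi(x-g)\hat y(qx)&=P(x)y(x)-t^{-1}(1-fx)y(qx),\label{c1}\\
q\hat y(qx)-\eta x^2(x-\hat g)y(x)&=t^{-1}\hat Q(x)(1-fx)\hat y(x).\label{c2}
\end{align}
With $y=\phi U$, equation \eqref{c1} is \eqref{Y1}. Taken at $x$ and at $x/q$, it also gives
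\[
\hat y(qx)=\phi P\,\frac{t^2U(x)-(1-fx)U(qx)}{t^2\xi(x-g)},\qquad
\hat y(x)=\phi\,\frac{qt^2U(x/q)-(q-fx)U(x)}{t\xi(x-qg)}.
\]
Substituting these in \eqref{c2} and multiplying by $-\xi/(qx(1-fx)\phi)$ gives \eqref{Y2}.
\end{proof}

\end{document}
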